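\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\ww}{\mathtt{w}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A short proof of stability on hyperbolic 3-manifolds]
{A short proof of the stability of Ricci flow on hyperbolic 3-manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Vargas Pallete showed that the normalized Ricci-DeTurck flow carries every small $C^0$ perturbation of a finite-volume hyperbolic 3-manifold back to the hyperbolic metric, at an exponential rate in a weighted H\"older norm. We prove their theorem, with the same weights and rates, from one weighted energy inequality and the scalar maximum principle on a half-line. Only the short-time theory of the flow is assumed. In particular, the proof uses neither interpolation theory nor Bamler's long-time stability theorem.
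\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{Hamilton} is the equation
\[
\frac{\partial}{\partial t}g(t)=-2\Ric(g(t))
\]
for a family of Riemannian metrics. After a normalization, Einstein metrics become stationary, and one would like to know whether nearby solutions return to them, and how fast.

On closed manifolds, Ye \cite{Ye} proved convergence under pinching and stability hypotheses. Guenther, Isenberg, and Knopf \cite{GIK} brought maximal regularity theory to the problem, and Knopf and Young \cite{KY} applied it to closed hyperbolic 3-manifolds. On hyperbolic space of dimension at least four, Schn\"urer, Schulze, and Simon \cite{SSS} obtained stability from the decay of the $L^2$ norm of the perturbation.

Cusps create a new difficulty. Changing the flat structure on the cross-section of a cusp gives another hyperbolic cusp, so a bounded perturbation need not decay uniformly. Bamler \cite{Bamler} nevertheless proved that finite-volume hyperbolic manifolds of dimension at least three are stable under small $C^0$ perturbations, by adapting the singular integral estimates of Koch and Lamm \cite{KL} to the cusps. In dimension three, Jiang and Vargas Pallete \cite{JVP} then obtained an explicit rate of convergence in a weighted norm, with applications to minimal surface entropy and volume comparison \cite{JVPentropy,JVPvolume}. Their proof takes Bamler's theorem as its starting point. It adds an interpolation theory for weighted little H\"older spaces, resolvent estimates, and Angenent's maximal regularity theorem.

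This paper gives a direct proof of their result, long-time existence included.

\subsection{Main result}
Let $M(s)$ be the compact part of $M$ that remains when the cusps are cut off at depth $s\geq0$, and let $r(x)$ be the distance from $x$ to $M(s)$. For $\lambda\in(0,1]$, put
\[
\ww_\lambda=\begin{cases}e^{-\lambda r}&\text{if }\lambda<1,\\ (r+1)e^{-r}&\text{if }\lambda=1.\end{cases}
\]
We write $\mathcal X_1=\mathfrak h^{2+\rho}_{\lambda,s}$ for the little H\"older space with this weight (Definition~\ref{def_holder}). The following is \cite[Theorem 1.1]{JVP}.

\begin{Th}\label{thm_main}
Let $(M,h_0)$ be a complete hyperbolic 3-manifold of finite volume. Fix $s\geq 0$, $\rho,\alpha\in(0,1)$, $\lambda\in(0,1]$, and $\omega\in(0,\lambda(2-\lambda))$. Then there are $\rho_0,c>0$ with the following property. For every smooth metric $g$ with $\|g-h_0\|_{C^0(M)}<\rho_0$, the normalized Ricci-DeTurck flow \eqref{DRF} with $g(0)=g$ exists for all $t\geq0$, and
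\[
\|g(t)-h_0\|_{\mathcal X_1}\leq\frac{c}{(t-1)^{1-\alpha}}\,e^{-\omega t}\,\|g-h_0\|_{C^0(M)}\qquad\text{for all }t>1.
\]
\end{Th}

\subsection{Relation to earlier work}
The proof rests on two observations. First, the energy of $g(t)-h_0$ with the \emph{growing} weight $e^{2(1-\lambda)r}$ yields the rate $\lambda(2-\lambda)=1-(1-\lambda)^2$, up to a small loss, directly for the nonlinear flow. This replaces the functional analysis of \cite{JVP}. Second, the conformal class of the cusp cross-sections obeys a maximum principle, up to an error that the energy estimate makes integrable in time. This replaces Bamler's theorem.

The ingredients have precedents. Exponential weights in energy estimates are a classical device; see Agmon \cite{Agmon}. They are used for the elliptic linearized equation by Hamenst\"adt and J\"ackel \cite{HJ}, following Tian, and in \cite[Appendix B]{JVP}. Both papers also count lifts to obtain pointwise bounds, as we do. The unweighted energy argument for the flow is in \cite{SSS}. The reduction to torus-invariant metrics, and the distinction between their damped and undamped components, come from \cite{Bamler}. Lott and \v{S}e\v{s}um \cite[Section 3]{LS} apply the maximum principle to the Gram matrix of the Killing fields of an exactly torus-invariant Ricci flow, and Lemma~\ref{lem_conformal} adapts that idea.

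\subsection{Organization}
Section~\ref{sec_background} recalls the flow, its short-time theory, and the weighted spaces. Section~\ref{sec_tools} contains two facts about the linearized operator and an outline of the argument. We prove the decay estimate in Section~\ref{sec_decay} and the uniform bound in Section~\ref{sec_cusp}. Section~\ref{sec_proof} combines them.

\section{Background on the Ricci-DeTurck flow}\label{sec_background}

Unless another metric is named, norms, traces, integrals, $\nabla$, and $\Delta=\tr\nabla^2$ refer to $h_0$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $(M,h_0)$ and $s$ unless we say otherwise. A tensor and its lift to $\mathbb H^3$ have the same name, and $\tilde B_R(x)\subset\mathbb H^3$ is the ball of radius $R$ about a lift of $x\in M$.

\subsection{The normalized flow}
The \emph{normalized Ricci-DeTurck flow} is
\begin{equation}\label{DRF}
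\partial_tg=\cF(g):=-2\Ric(g)-4g+\mathcal L_Wg,\qquad
W^c=g^{ab}\big(\Gamma(g)^c_{ab}-\Gamma(h_0)^c_{ab}\big).
\end{equation}
The term $\mathcal L_Wg$ is written $-P_{h_0}(g)$ in \cite{JVP}. Put $u=g-h_0$. On a hyperbolic background, Shi's formula (\cite[Lemma 2.1]{Shi}, \cite[Lemma 2.1]{SSS}) reads
\[
\cF(g)=g^{ab}\nabla_a\nabla_bu+2u-2(g^{ab}u_{ab})\,g+\nabla u*\nabla u,
\]
where $*$ denotes a universal bilinear expression whose coefficients are built from $g$, $h_0$, and their inverses. Separating the linear part gives
\begin{equation}\label{equ_expansion}
\begin{aligned}
\cF(g)&=Au+(g^{ab}-h_0^{ab})\nabla_a\nabla_bu+u*u+\nabla u*\nabla u,\\
Au&:=\Delta u+2u-2(\tr u)h_0.
\end{aligned}
\end{equation}

\subsection{Short-time theory}
We call a smooth solution of \eqref{DRF} on $M\times[0,T]$ \emph{$\epsilon$-small} if $|u|\leq\epsilon$ everywhere, and we always write
\[
\delta=\|u(0)\|_{C^0(M)}.
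\]
The only theorem about the flow that we quote is the following standard one.

\begin{Th}[Simon \cite{Simon}; Schn\"urer-Schulze-Simon \cite{SSS}]\label{thm_short}
There are constants $\epsilon_0\in(0,\frac12)$, $K\geq1$, and $c_1,c_2,\dots$ such that:
\begin{enumerate}
\item[(a)] Every smooth metric $g$ with $\|g-h_0\|_{C^0(M)}\leq\epsilon_0/K$ is the initial value of an $\epsilon_0$-small solution on $[0,1]$.
\item[(b)] Every $\epsilon_0$-small solution satisfies $|u|\leq K\delta$ for $t\leq1$, and $|\nabla^ku|\leq c_k\min(t,1)^{-k/2}$ for $t>0$ and $k\geq1$.
\end{enumerate}
\end{Th}

Existence and the derivative bounds are proved in \cite[Sections 4 and 5]{Simon} for complete backgrounds, with no assumption on the injectivity radius. For the normalized equation see \cite[Section 2 and Lemma A.1]{SSS}. The bound $|u|\leq K\delta$ is the maximum principle applied to the inequality $(\partial_t-g^{ab}\nabla_a\nabla_b)|u|^2\leq C|u|^2$ of \cite[Lemma 2.2]{SSS}. See also \cite[Theorem 1.1 and Corollary 1.2]{CW}, which include uniqueness. Theorem~\ref{thm_short} remains true if $\epsilon_0$ is decreased.

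\begin{Lemma}\label{lem_interior}
For an $\epsilon_0$-small solution on $[0,T]$, all $x\in M$, and $1\leq t\leq T$,
\[
\|u(t)\|_{C^3(\tilde B_1(x))}\leq C\sup_{t-\frac12\leq t'\leq t}\|u(t')\|_{L^2(\tilde B_2(x))}.
\]
\end{Lemma}

\begin{proof}
Regard one factor in each quadratic term of \eqref{equ_expansion} as a coefficient. Then $u$ solves a linear, uniformly parabolic system
\[
\partial_tu=g^{ab}\nabla_a\nabla_bu+B(\nabla u)+B_0(u)\qquad\text{on }\tilde B_2(x)\times[t-\tfrac12,t].
\]
By Theorem~\ref{thm_short}(b), the coefficients and their covariant derivatives have universal bounds, so the claim is the usual interior estimate. Explicitly, let $\zeta$ be a cutoff vanishing near the parabolic boundary. Differentiating $m$ times and integrating against $\zeta^2\nabla^mu$ gives
\[
\sup_{t'}\int\zeta^2|\nabla^mu|^2+\iint\zeta^2|\nabla^{m+1}u|^2\leq C_{m,\zeta}\sum_{j\leq m}\iint_{\operatorname{supp}\zeta}|\nabla^ju|^2.
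\]
Apply this for $m=0,\dots,5$ on shrinking cylinders, and use the embedding $H^5\subset C^3$. The constant does not depend on $x$, since $\mathbb H^3$ is homogeneous.
\end{proof}

\subsection{Cusps and weighted little H\"older spaces}
The complement of $M(s)$ consists of finitely many cusps, possibly none. Each is a quotient of the horoball
\begin{equation}\label{equ_horoball}
\mathbb R^2\times[0,\infty),\qquad h_0=e^{-2r}(dy_1^2+dy_2^2)+dr^2,
\end{equation}
by a group of Euclidean motions of $\mathbb R^2$ containing a lattice of translations with index at most two. Thus its cross-section at height $r$ has diameter $O(e^{-r})$ and area $O(e^{-2r})$.

\begin{Def}[{\cite[Definition 5.1]{JVP}}]\label{def_holder}
The space $\mathcal X_1=\mathfrak h^{2+\rho}_{\lambda,s}$ is the closure of the smooth, compactly supported symmetric 2-tensors in the norm
\[
\|l\|_{\mathcal X_1}=\sup_{x\in M}\ww_\lambda(x)\,\|l\|_{C^{2,\rho}(\tilde B_1(x))}.
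\]
\end{Def}

All we need to know about this norm is that
\begin{equation}\label{equ_norm}
\|l\|_{\mathcal X_1}\leq C\sup_{x\in M}\ww_\lambda(x)\,\|l\|_{C^3(\tilde B_1(x))}.
\end{equation}
In particular, every smooth $l$ with $\|l\|_{C^3(M)}<\infty$ belongs to $\mathcal X_1$. Indeed, $\ww_\lambda\to0$ as $r\to\infty$, so the tensors obtained by cutting $l$ off between $r=R$ and $r=R+1$ converge to $l$ as $R\to\infty$.

\section{Tools and outline of the argument}\label{sec_tools}

\subsection{Koiso's inequality}
The quadratic form of $-A$ is
\[
Q(v)=\int_M|\nabla v|^2-2|v|^2+2(\tr v)^2.
\]
Its positivity goes back to Koiso \cite{Koiso}; see also \cite[Section 2.3]{Bamler}.

\begin{Lemma}\label{lem_koiso}
Every symmetric 2-tensor $v\in H^1(M)$ satisfies
\[
\|v\|_{L^2}^2\leq Q(v)\qquad\text{and}\qquad\|\nabla v\|_{L^2}^2\leq3Q(v).
\]
\end{Lemma}

\begin{proof}
Since $M$ is complete, we may assume that $v$ is smooth and compactly supported. In curvature $-1$, the Ricci identity gives, in an orthonormal frame,
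\[
\nabla_a\nabla_bv_{ac}-\nabla_b\nabla_av_{ac}=-3v_{bc}+(\tr v)\delta_{bc}.
\]
By the Cauchy-Schwarz inequality and two integrations by parts,
\[
\int_M|\nabla v|^2\geq\int_M\nabla_av_{bc}\nabla_bv_{ac}=\int_M|\operatorname{div}v|^2+3|v|^2-(\tr v)^2.
\]
This proves the first inequality. The second follows from $\|\nabla v\|_{L^2}^2\leq Q(v)+2\|v\|_{L^2}^2$.
\end{proof}

\subsection{The obstruction in the cusps}
On the horoball \eqref{equ_horoball} we take components in the orthonormal frame $e_i=e^r\partial_{y_i}$, $e_3=\partial_r$. From now on $i,j,k\in\{1,2\}$, while $a,b,c,d\in\{1,2,3\}$. The connection has constant coefficients in this frame:
\begin{equation}\label{equ_frame}
\nabla_{e_i}e_j=\delta_{ij}e_3,\qquad\nabla_{e_i}e_3=-e_i,\qquad\nabla_{e_3}e_a=0.
\end{equation}
Call a tensor \emph{invariant} if its components do not depend on $y$. Let $v$ be an invariant symmetric 2-tensor, put $\tau=v_{11}+v_{22}$, and let a prime denote $\partial_r$. By \eqref{equ_frame}, $(\Delta v)_{ab}=v_{ab}''-2v_{ab}'+Z_{ab}$, where
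\[
Z_{33}=2\tau-4v_{33},\qquad Z_{i3}=-5v_{i3},\qquad Z_{ij}=2v_{33}\delta_{ij}-2v_{ij}.
\]
Hence, as in \cite[Section 2.3]{Bamler},
\begin{equation}\label{equ_invariant}
\begin{aligned}
(Av)_{33}&=v_{33}''-2v_{33}'-4v_{33},\\
(Av)_{i3}&=v_{i3}''-2v_{i3}'-3v_{i3},\\
(Av)_{ij}&=v_{ij}''-2v_{ij}'-2\tau\delta_{ij}.
\end{aligned}
\end{equation}
So $v_{33}$, $v_{i3}$, and $\tau$ are damped by a negative term of order zero. The trace-free part of $(v_{ij})$, which changes the conformal class of the cross-sections, is not.

\subsection{Outline}
We prove two a priori estimates for $\epsilon$-small solutions. Proposition~\ref{prop_decay} gives the desired decay for as long as the solution is $\epsilon$-small. Proposition~\ref{prop_uniform} improves the bound $|u|\leq\epsilon$ to $|u|\leq C(\delta+\epsilon^2)$, so that smallness is never lost. For the damped components in \eqref{equ_invariant}, the nonlinear terms can be treated as a forcing of size $\epsilon^2$. For the undamped components such a forcing could accumulate over time, and there we use the exact nonlinear equation instead.

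\section{Weighted \texorpdfstring{$L^2$}{L2} decay}\label{sec_decay}

\begin{Prop}\label{prop_decay}
There is a constant $C_0$ such that, after decreasing $\epsilon_0$ so that $C_0\epsilon_0\leq\frac12$, the following holds. Let $\epsilon\leq\epsilon_0$ and $\mu\in(0,1]$. Every $\epsilon$-small solution on $[0,T]$ satisfies
\[
\|u(t)\|_{C^3(\tilde B_1(x))}\leq C_\mu\,\delta\,e^{\mu r(x)}\,e^{-(\mu(2-\mu)-C_0\epsilon)t},\qquad x\in M,\quad1\leq t\leq T,
\]
where $C_\mu$ depends only on $(M,h_0)$, $s$, and $\mu$.
\end{Prop}

\begin{proof}
Let $\varphi=e^{(1-\mu)r}$ and $v=\varphi u$. The function $\varphi$ is locally Lipschitz with $|\nabla\varphi|\leq(1-\mu)\varphi$. The integral of $\varphi^2$ over $\{r=R\}$ is $O(e^{-2\mu R})$, so $\varphi\in L^2(M)$ and $\|v(0)\|_{L^2}\leq C_\mu\delta$. By dominated convergence, $\|v(t)\|_{L^2}$ is continuous on $[0,T]$. For $t>0$, the derivative bounds of Theorem~\ref{thm_short}(b) show that $v\in H^1(M)$, that we may differentiate $\|v\|_{L^2}^2$ under the integral sign, and that integration by parts produces no boundary terms at infinity.

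We have $\frac12\frac{d}{dt}\|v\|_{L^2}^2=\int_M\varphi^2\langle u,\cF(g)\rangle$, and we expand $\cF(g)$ by \eqref{equ_expansion}. Since
\[
\langle\nabla(\varphi^2u),\nabla u\rangle=|\nabla v|^2-|\nabla\varphi|^2|u|^2,
\]
the linear term contributes
\[
\int_M\varphi^2\langle u,Au\rangle=-Q(v)+\int_M|\nabla\varphi|^2|u|^2\leq-Q(v)+(1-\mu)^2\|v\|_{L^2}^2.
\]
In the term containing $(g^{ab}-h_0^{ab})\nabla_a\nabla_bu$, integrate by parts once, using $|g^{-1}-h_0^{-1}|\leq C|u|$ and $|\nabla g^{-1}|\leq C|\nabla u|$. The three nonlinear terms together then contribute at most
\[
C\epsilon\int_M\varphi^2\big(|u|^2+|\nabla u|^2\big)\leq C_0\epsilon\,Q(v).
\]
Here we used $\varphi|\nabla u|\leq|\nabla v|+|v|$ and Lemma~\ref{lem_koiso}; the constant $C_0$ is absolute. As $C_0\epsilon\leq\frac12$, Lemma~\ref{lem_koiso} now gives
\[
\frac12\frac{d}{dt}\|v\|_{L^2}^2\leq-(1-C_0\epsilon)Q(v)+(1-\mu)^2\|v\|_{L^2}^2\leq-\big(\mu(2-\mu)-C_0\epsilon\big)\|v\|_{L^2}^2.
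\]
Therefore
\begin{equation}\label{equ_L2}
\|v(t)\|_{L^2(M)}\leq C_\mu\,\delta\,e^{-(\mu(2-\mu)-C_0\epsilon)t}.
\end{equation}

Next, every point of $M$ has at most $Ce^{2r(x)}$ lifts in $\tilde B_2(x)$. For $r(x)\leq2$ this follows from compactness. For $r(x)>2$, the ball lies in a horoball \eqref{equ_horoball}, over a Euclidean disc of radius $Ce^{r(x)}$, and it suffices to count lattice points in such a disc. Since $r$ is 1-Lipschitz, it follows that
\[
\|u\|_{L^2(\tilde B_2(x))}\leq Ce^{r(x)}\varphi(x)^{-1}\|v\|_{L^2(M)}=Ce^{\mu r(x)}\|v\|_{L^2(M)}.
\]
Combining this with \eqref{equ_L2} and Lemma~\ref{lem_interior} proves the proposition.
\end{proof}

\section{Uniform bounds in the cusps}\label{sec_cusp}

This section proves the following estimate.

\begin{Prop}\label{prop_uniform}
There is $C_1\geq1$, depending only on $(M,h_0)$ and $s$, such that every $\epsilon$-small solution on $[0,T]$ with $\epsilon\leq\epsilon_0$ satisfies $|u|\leq C_1(\delta+\epsilon^2)$.
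\end{Prop}

Theorem~\ref{thm_short}(b) covers $t\leq1$, so assume $T>1$. Proposition~\ref{prop_decay} with $\mu=1$ gives
\begin{equation}\label{equ_mu1}
\|u(t)\|_{C^3(\tilde B_1(x))}\leq C\delta\,e^{r(x)}e^{-t/2},\qquad1\leq t\leq T,
\end{equation}
which covers $M(s)$. It remains to bound $u$ along each vertical ray in each cusp.

\subsection{Reduction to a half-line}
Lift a cusp to the horoball \eqref{equ_horoball}, and fix $y^0\in\mathbb R^2$. Define invariant tensors $\bar u$ and $\bar g$ by
\[
\bar u_{ab}(r,t)=u_{ab}(y^0,r,t),\qquad\bar g=h_0+\bar u.
\]
Their components are functions on $\Omega=[0,\infty)\times[1,T]$, whose parabolic boundary is $\partial_P\Omega=\{r=0\}\cup\{t=1\}$. No constant below depends on $y^0$.

\begin{Lemma}\label{lem_ray}
We have $|\bar u|\leq C\delta$ on $\partial_P\Omega$. On $\Omega$ we have $|\bar u|+|\nabla\bar u|+|\nabla^2\bar u|\leq C\epsilon$ and
\begin{equation}\label{equ_approx}
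|\partial_t\bar g-\cF(\bar g)|\leq C\delta e^{-t/2}.
\end{equation}
\end{Lemma}

\begin{proof}
The first assertion follows from \eqref{equ_mu1} and Theorem~\ref{thm_short}(b). By \eqref{equ_frame}, bounds on the covariant derivatives of a tensor up to a given order are equivalent to bounds on the frame derivatives of its components up to that order. So the second assertion follows from Lemma~\ref{lem_interior}, whose right side is at most $C\epsilon$.

By invariance, it suffices to prove \eqref{equ_approx} on the ray $y=y^0$, where $\partial_t\bar g=\cF(g)$. By \eqref{equ_expansion} and \eqref{equ_frame}, the components of $\cF(g)$ are fixed smooth functions of
\[
u_{ab},\qquad e_cu_{ab},\qquad e_ce_du_{ab}\quad(c\leq d),
\]
and these arguments range over a fixed compact set. Passing from $g$ to $\bar g$ preserves $u_{ab}$, $e_3u_{ab}$, and $e_3e_3u_{ab}$, and replaces the other arguments by zero. Each of the others has the form $e_if$, where $f=u_{ab}$ or $f=e_du_{ab}$.

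The function $f$ is periodic in $y$. At each height $r$, it therefore attains a maximum on a torus of diameter $O(e^{-r})$, and $e_if$ vanishes at that point. Hence, by \eqref{equ_mu1},
\[
|e_if|\leq Ce^{-r}\max_{j}\sup_y|e_je_if|\leq Ce^{-r}\cdot\delta e^re^{-t/2}=C\delta e^{-t/2}.
\]
This proves \eqref{equ_approx}.
\end{proof}

We will use the maximum principle in the following form.

\begin{Lemma}\label{lem_max}
Let $p\geq0$ and $q$ be bounded functions on $\Omega$, and let $\kappa\geq0$. Suppose that $f$ is smooth and bounded, that $\partial_tf\leq pf''+qf'-\kappa f$ on $\Omega$, and that $f\leq0$ on $\partial_P\Omega$. Then $f\leq0$ on $\Omega$.
\end{Lemma}

\begin{proof}
For $\eta>0$, the function $f-\eta\big(r+(1+\sup|q|)t\big)$ satisfies the differential inequality strictly, is negative on $\partial_P\Omega$, and tends to $-\infty$ as $r\to\infty$. It cannot have a positive maximum, so it is nonpositive. Let $\eta\to0$.
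\end{proof}

\subsection{The damped components}

\begin{Lemma}\label{lem_damped}
If $w$ is one of $\bar u_{13}$, $\bar u_{23}$, $\bar u_{33}$, or $\bar u_{11}+\bar u_{22}$, then $|w|\leq C(\delta+\epsilon^2)$ on $\Omega$.
\end{Lemma}

\begin{proof}
By \eqref{equ_expansion} and Lemma~\ref{lem_ray}, $\partial_t\bar u=A\bar u+O(\delta+\epsilon^2)$. So \eqref{equ_invariant} gives
\[
\partial_tw=w''-2w'-\kappa w+O(\delta+\epsilon^2),\qquad\kappa\in\{3,4\}.
\]
Moreover, $|w|\leq C\delta$ on $\partial_P\Omega$. Apply Lemma~\ref{lem_max} to $\pm w-C(\delta+\epsilon^2)$ with $C$ large.
\end{proof}

\subsection{The conformal class of the cross-sections}

\begin{Lemma}\label{lem_conformal}
The eigenvalues $\sigma_1\geq\sigma_2$ of the $2\times2$ matrix $(\delta_{ij}+\bar u_{ij})$ satisfy $\sigma_1-\sigma_2\leq C\delta$ on $\Omega$.
\end{Lemma}

\begin{proof}
The fields $Y_i=\partial_{y_i}$ are commuting Killing fields of $\bar g$. We first compute the evolution of their Gram matrix
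\[
G_{ij}=\bar g(Y_i,Y_j)=e^{-2r}(\delta_{ij}+\bar u_{ij}).
\]
Let $D$ be the Levi-Civita connection of $\bar g$, and let $W$ be the vector field in \eqref{DRF} for $\bar g$. Since $W$ is invariant, it commutes with $Y_i$, so $(\mathcal L_W\bar g)(Y_i,Y_j)=W(G_{ij})$. Bochner's formula for Killing fields states that
\[
\Delta_{\bar g}G_{ij}=2\langle DY_i,DY_j\rangle_{\bar g}-2\Ric(\bar g)(Y_i,Y_j).
\]
Consequently,
\begin{equation}\label{equ_bochner}
\cF(\bar g)(Y_i,Y_j)=(\Delta_{\bar g}+W)G_{ij}-2\langle DY_i,DY_j\rangle_{\bar g}-4G_{ij}.
\end{equation}
By the definition of $W$, we have $\Delta_{\bar g}+W=\bar g^{ab}\nabla_a\nabla_b$ on functions. On functions of $r$ this operator is $p\,\partial_r^2+q\,\partial_r$, with the bounded coefficients
\[
p=\bar g^{33}=|dr|_{\bar g}^2>0,\qquad q=-\bar g^{11}-\bar g^{22}.
\]
Let $\nu$ be the $\bar g$-unit normal to the level sets of $r$, oriented so that $\nu(r)=\sqrt p$. It also commutes with $Y_i$, and Koszul's formula gives
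\[
\bar g(D_{Y_j}Y_i,Y_k)=0,\qquad\bar g(D_\nu Y_i,Y_k)=\tfrac12\sqrt p\,G'_{ik}.
\]
These values determine the skew-symmetric endomorphism $DY_i$, and they show that $2\langle DY_i,DY_j\rangle_{\bar g}=p\,(G'G^{-1}G')_{ij}$. With $\Box=\partial_t-p\,\partial_r^2-q\,\partial_r$, equations \eqref{equ_approx} and \eqref{equ_bochner} thus yield
\begin{equation}\label{equ_gram}
\Box G=-p\,G'G^{-1}G'-4G+O\big(e^{-2r}\delta e^{-t/2}\big).
\end{equation}

Fix a unit vector $\xi\in\mathbb R^2$. The eigenvalues of $e^{2r}G$ lie in $[\frac12,\frac32]$, and the Cauchy-Schwarz inequality gives $(\xi^TG'\xi)^2\leq(\xi^TG\xi)(\xi^TG'G^{-1}G'\xi)$. Hence \eqref{equ_gram} implies
\begin{align*}
\Box\log(\xi^TG\xi)&=\frac{\xi^T(\Box G)\xi}{\xi^TG\xi}+p\,\frac{(\xi^TG'\xi)^2}{(\xi^TG\xi)^2}\leq-4+C\delta e^{-t/2},\\
\Box\log\det G&=\tr(G^{-1}\Box G)+p\tr(G^{-1}G'G^{-1}G')=-8+O(\delta e^{-t/2}).
\end{align*}
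Now consider
\[
f=\log(\xi^TG\xi)-\tfrac12\log\det G.
\]
This function is unchanged when $G$ is replaced by $e^{2r}G$. It is therefore bounded, and $f\leq C\delta$ on $\partial_P\Omega$ by Lemma~\ref{lem_ray}. The constant terms above cancel, so $\Box f\leq C\delta e^{-t/2}$. Lemma~\ref{lem_max}, applied to $f-C\delta(3-2e^{-t/2})$ with $\kappa=0$, gives $f\leq3C\delta$ on $\Omega$.

This holds for every unit vector $\xi$. At a given point, take $\xi$ to be an eigenvector for $\sigma_1$. We obtain $\frac12\log(\sigma_1/\sigma_2)\leq3C\delta$, and the lemma follows because $\sigma_1,\sigma_2\in[\frac12,\frac32]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_uniform}]
Lemma~\ref{lem_conformal} bounds the trace-free part of $(\bar u_{ij})$ by $C\delta$. Lemma~\ref{lem_damped} bounds its trace, and the remaining components of $\bar u$, by $C(\delta+\epsilon^2)$. Since $u=\bar u$ on the ray $y=y^0$, and the ray was arbitrary, the proposition follows.
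\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

Choose $\mu\in(0,\lambda)$ with $\mu(2-\mu)>\omega$. Then choose $\epsilon\in(0,\epsilon_0]$ so small that
\[
\omega':=\mu(2-\mu)-C_0\epsilon>\omega\qquad\text{and}\qquad2KC_1\epsilon\leq1.
\]
Set $\rho_0=\epsilon^2$, and suppose that $\delta=\|g-h_0\|_{C^0(M)}<\rho_0$.

Since $K\delta\leq\epsilon$, Theorem~\ref{thm_short} provides an $\epsilon$-small solution on $[0,1]$. Suppose that the solution exists and is $\epsilon$-small on $[0,N]$ for an integer $N\geq1$. By Proposition~\ref{prop_uniform},
\[
\|u(N)\|_{C^0(M)}\leq2C_1\epsilon^2\leq\epsilon/K.
\]
So Theorem~\ref{thm_short}, applied to $g(N)$, continues it as an $\epsilon$-small solution on $[N,N+1]$. The two pieces join smoothly, because the equation determines all time derivatives at $t=N$. By induction, the solution exists and is $\epsilon$-small for all time.

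For $t\geq1$, the tensor $u(t)$ is smooth and bounded in $C^3(M)$, so it belongs to $\mathcal X_1$. Since $\mu<\lambda$, the function $\ww_\lambda e^{\mu r}$ is bounded, also when $\lambda=1$. Proposition~\ref{prop_decay} and \eqref{equ_norm} therefore give
\begin{equation}\label{equ_final}
\|g(t)-h_0\|_{\mathcal X_1}\leq c'e^{-\omega't}\|g-h_0\|_{C^0(M)},\qquad t\geq1,
\end{equation}
with $c'$ independent of $g$ and $t$. Finally, $(t-1)^{1-\alpha}e^{-(\omega'-\omega)t}$ is bounded for $t>1$, so \eqref{equ_final} implies the stated estimate. \qed

\begin{Rem}
Uniqueness was not used: the induction shows that every $\epsilon_0$-small solution starting at $g$ is $\epsilon$-small, and hence satisfies \eqref{equ_final}. Running the induction with $\sqrt\delta$ in place of $\epsilon$ also gives
\[
\sup_{t\geq0}\|g(t)-h_0\|_{C^0(M)}\leq2C_1\|g-h_0\|_{C^0(M)}.
\]
This is the uniform bound that \cite[Theorem 2.1]{JVP} takes from \cite{Bamler}.
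\end{Rem}

\end{document}
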